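# A short proof that decorated corelations give all hypergraph categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Fong's thesis says that decorated corelations form hypergraph categories, that maps of decorating data induce hypergraph functors, and that all hypergraph categories and functors arise in this way. We derive it from one fact: the category of decorated corelations is the category of cospans with a state freely adjoined for each decoration. An independent appendix gives direct proofs of the thesis's two main application theorems.

## 1. The theorem

Throughout, *monoidal* means symmetric monoidal, and monoidal functors are strong unless called lax. We omit coherence isomorphisms from formulas.

A *Frobenius structure* is a commutative monoid $(\mu,\eta)$ and a cocommutative comonoid $(\delta,\epsilon)$ on one object, satisfying
$$(1\otimes\mu)(\delta\otimes1)=\delta\mu=(\mu\otimes1)(1\otimes\delta),\qquad \mu\delta=1.$$
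A *hypergraph category* is a monoidal category with a Frobenius structure on each object, such that the structure on $X\otimes Y$ is the tensor product of those on $X$ and $Y$. A *hypergraph functor* is a monoidal functor preserving these structures. A *hypergraph equivalence* is a hypergraph functor with a hypergraph inverse up to monoidal natural isomorphism.

Let $\mathcal C$ have finite colimits and an orthogonal factorisation system $(\mathcal E,\mathcal M)$, with $\mathcal M$ stable under pushout. We write a cospan $X\xrightarrow{i}N\xleftarrow{o}Y$ as $c=(i,o)$, and identify an arrow $f$ with $(f,1)$. The cospans $(f,m)$ with $m\in\mathcal M$ form a monoidal subcategory $\mathcal C;\mathcal M^{\rm op}$ of $(\mathrm{Cospan}(\mathcal C),+)$. Let
$$F\colon(\mathcal C;\mathcal M^{\rm op},+)\to(\mathrm{Set},\times)$$
be lax monoidal, with product $s\boxtimes t$ and unit $u\in F\varnothing$. Write $f_*=F(f,1)$ and $m^*=F(1,m)$.

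A *decorated cospan* $(c;s)=(i,o;s)$ is a cospan together with an element $s\in FN$ on its apex, taken up to isomorphism of apices. The *empty decoration* is $1=!_*u$. The operations are
$$(d;t)\circ(c;s)=\big(d\circ c;\,[j,k]_*(s\boxtimes t)\big),\qquad (c;s)+(d;t)=(c+d;\,s\boxtimes t),$$
where $j,k$ are the maps into the pushout.

A *decorated corelation* is a decorated cospan with $[i,o]\in\mathcal E$. To *reduce* a decorated cospan, factor $[i,o]=n[\bar i,\bar o]$ with $n\in\mathcal M$ and $[\bar i,\bar o]\in\mathcal E$, and take $(\bar i,\bar o;n^*s)$.

For a collection $O$ of labels, let $\mathrm{Fin}_O$ be the category of finite lists in $O$ and label-preserving functions. Its finite colimits are computed on underlying sets, and $+$ is concatenation. We give it the factorisation system (isomorphisms, all arrows). Thus $F$ is defined on all cospans in this case.

**Theorem 1** (Fong [F16, 4.8 and 4.11–4.15]).

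**(a)** Decorated corelations form a hypergraph category $F\mathrm{Corel}$. Composition is $\circ$ followed by reduction, and the tensor product is $+$. The structure maps are those of $\mathrm{Cospan}(\mathcal C)$, given the empty decoration and reduced. Reduction is a hypergraph functor from decorated cospans.

**(b)** Let $A\colon\mathcal C\to\mathcal C'$ preserve finite colimits and send $\mathcal M$ into $\mathcal M'$. Let $\theta\colon F\Rightarrow F'A$ be a monoidal natural transformation. Sending $X$ to $AX$ and $(c;s)$ to the reduction of $(Ac;\theta s)$ defines a hypergraph functor $F\mathrm{Corel}\to F'\mathrm{Corel}$, with coherence maps induced by those of $A$.

**(c)** Every hypergraph category $\mathcal H$ has a hypergraph equivalence $S\colon\mathcal H\to F\mathrm{Corel}$ for some $F$, with $\mathcal C=\mathrm{Fin}_O$ and $O=\mathrm{Ob}\,\mathcal H$.

**(d)** For every hypergraph functor $T\colon\mathcal H\to\mathcal H'$, some functor $\widetilde T$ of the form (b) satisfies $\widetilde TS=S'T$.

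**(e)** The construction is an equivalence between the following two categories.

- The category of pairs $(O,F)$, with $O$ a set and $F\colon\mathrm{Cospan}(\mathrm{Fin}_O)\to\mathrm{Set}$ lax monoidal. A morphism is a function $O\to O'$ and a monoidal transformation $F\Rightarrow F'A$, where $A$ relabels.
- The category of small strict hypergraph categories whose monoid of objects is free. A morphism is a strict hypergraph functor sending generators to generators.

Part (e) contains a necessary correction, as in [FSp]. Theorem 4.15 of the thesis has all small hypergraph categories and functors in the second item. As an equivalence of 1-categories, that is false. The first category has the initial object $(\varnothing,\text{the trivial monoid})$. But every hypergraph category has two distinct constant hypergraph functors to the indiscrete category on two objects, so none is initial. Parts (c) and (d) cover all hypergraph categories and functors.

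## 2. Earlier proofs, and what is new

The thesis, with the papers [F15, F18], treats decorated cospans, corelations and decorated corelations in turn. At each stage it verifies the category and its functors by diagram chases. For (c), it proves a strictification theorem, cites Lack's theorem on cospans, and computes the operations of $F\mathrm{Corel}$ explicitly.

Fong and Spivak [FSp] prove strictification and a form of (e), building a hypergraph category from each lax monoidal functor on labelled cospans. Fong and Sarazola [FSa] give the most conceptual general treatment I know. Building on [F18], they factor the construction through a left Kan extension, compute that extension, and obtain universality from an adjunction with hypergraph categories.

**The contribution here is a simpler proof.** It has two main steps.

1. $F\mathrm{Corel}$ is the quotient of decorated cospans by a single rule. One equation, (3), shows that the rule respects both composition and tensor product. Reduction enters only afterwards, to choose representatives.
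2. One formula, (6), describes *all* monoidal functors out of $F\mathrm{Corel}$, for every factorisation system. It gives the functors in (b) and the equivalence in (c) together.

This removes the separate theories of corelations and of decorated cospan functors. It also removes hypergraph strictification, the Kan extension, and the explicit computation of composites in the representing category. We assume only monoidal coherence and elementary facts about colimits and factorisation systems. The part of Lack's theorem that we need is proved below.

Several ingredients are borrowed. The undecorated form of the quotient rule appears in Fong and Zanasi [FZ]. The monoid structure in Step 1 is folklore (compare [MV]). Freely adjoining states is the idea of Hermida and Tennent's monoidal indeterminates [HT]. I have not found Theorem 2 stated for decorated corelations, though it is related to the adjunctions of [FSa]. The choice of $F$ in (c), and the use of self-duality there, are Fong's.

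## 3. The quotient: proof of (a)

**Step 1. Decorations multiply.** Every object of $(\mathcal C,+)$ is a commutative monoid under the codiagonal $\nabla$, and every arrow is a homomorphism. Lax monoidal functors preserve both notions. So $FN$ is a commutative monoid with product $s\cdot t=\nabla_*(s\boxtimes t)$ and unit $1$, and each $f_*$ is a homomorphism. Since $[f,g]=\nabla(f+g)$,
$$[f,g]_*(s\boxtimes t)=f_*s\cdot g_*t. \tag{1}$$

**Step 2. Decorated cospans form a hypergraph category.** By (1) and induction, any expression built with $\circ$ and $+$ is decorated by *the product of the pushforwards of its constituents' decorations* to the final apex.

Take the identities and coherence maps of $(\mathcal C,+)$. Put $\mu=\nabla$ and $\eta={!}$, and let $\delta,\epsilon$ be the reversed cospans. Decorate all of these by $1$.

In an axiom involving only these maps, both sides have decoration $1$. Their cospans agree too. The coherence axioms hold in $\mathcal C$, and each side of a Frobenius-structure axiom is the cospan with apex $X$ and codiagonal legs.

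The other axioms are associativity, the unit laws, interchange, and naturality of the coherence maps. In each, every variable occurs exactly once on each side. Both apices are the same colimit: the variables' apices, glued along the feet where they are composed with one another. The comparison isomorphism commutes with the maps from those apices. It therefore identifies the legs and the two products of pushforwards.

**Step 3. A congruence.** For $m\colon N\to N'$ in $\mathcal M$ and $s\in FN'$, impose the rule
$$(i,o;\,m^*s)\ \sim\ (mi,mo;\,s). \tag{2}$$
Compose or tensor both sides, on the left or right, with a fixed decorated cospan.

The first result has an apex $P$, a canonical map $f\colon N\to P$, and decoration $f_*m^*s\cdot t$, where $t$ is the pushforward of the fixed decoration. By pasting of pushouts, the apex of the second result is the pushout $P'$ in the left square below. Its legs are those of the first result followed by $m'$, and its decoration is $f'_*s\cdot m'_*t$.
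$$
\begin{array}{ccc}
N&\xrightarrow{\ f\ }&P\\
{\scriptstyle m}\downarrow&&\downarrow{\scriptstyle m'}\\
N'&\xrightarrow{\ f'\ }&P'
\end{array}
\qquad\qquad
\begin{array}{ccc}
N+P&\xrightarrow{\ [f,1]\ }&P\\
{\scriptstyle m+1}\downarrow&&\downarrow{\scriptstyle m'}\\
N'+P&\xrightarrow{[f',m']}&P'
\end{array}
$$
The right square is also a pushout, since the two spans have the same cocones. Both $m'$ and $m+1$ are pushouts of $m$, so they lie in $\mathcal M$. By (1), functoriality of $F$ on the right square, and naturality of $\boxtimes$,
$$m'^*(f'_*s\cdot m'_*t)=m'^*[f',m']_*(s\boxtimes t)=[f,1]_*(m+1)^*(s\boxtimes t)=f_*m^*s\cdot t. \tag{3}$$
So the two results are again related by (2). Hence the equivalence relation generated by (2) respects $\circ$ and $+$. The axioms are equations, so the quotient is a hypergraph category and the quotient map is a hypergraph functor.

**Step 4. Representatives.** Reduction is well defined because factorisations are unique up to isomorphism. The two sides of (2) have the same reduction: if $[i,o]=ne$ is a factorisation, then so is $[mi,mo]=(mn)e$, and $(mn)^*=n^*m^*$.

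Every decorated cospan is related to its reduction by (2), and a decorated corelation is its own reduction. So each class contains exactly one decorated corelation. Tensor products of these need no reduction, since the left class of a factorisation system is closed under coproducts. The quotient is therefore $F\mathrm{Corel}$ as described in (a). ∎

From now on, a decorated cospan denotes its class.

## 4. The universal property: proof of (b)

Let $J\colon\mathrm{Cospan}(\mathcal C)\to F\mathrm{Corel}$ be the hypergraph functor $Jc=(c;1)$. Each $s\in FN$ gives a *state*
$$\langle s\rangle=(!,1_N;s)\colon\varnothing\to N.$$
The definitions and (2) give
$$J(f,m)\circ\langle s\rangle=\langle m^*f_*s\rangle,\qquad \langle s\rangle+\langle t\rangle=\langle s\boxtimes t\rangle,\qquad\langle u\rangle=1_\varnothing. \tag{4}$$
That is, $\langle-\rangle\colon F\Rightarrow F\mathrm{Corel}(\varnothing,J-)$ is a monoidal natural transformation on $\mathcal C;\mathcal M^{\rm op}$.

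For $c=(i,o)\colon X\to Y$ with apex $N$, expose the apex as an extra input:
$$\widehat c=\big(X+N\xrightarrow{[i,1]}N\xleftarrow{\ o\ }Y\big).$$
Since $[i,1]$ restricts to the identity on $N$,
$$(c;s)=J\widehat c\circ(1_X+\langle s\rangle). \tag{5}$$
Thus cospans and states generate $F\mathrm{Corel}$. The next theorem says that (4) is a complete list of the new relations.

**Theorem 2.** Let $\mathcal H$ be a monoidal category and $\Phi\colon\mathrm{Cospan}(\mathcal C)\to\mathcal H$ a monoidal functor. Let $\alpha\colon F\Rightarrow\mathcal H(I,\Phi-)$ be a monoidal natural transformation on $\mathcal C;\mathcal M^{\rm op}$. There is a unique monoidal functor $V\colon F\mathrm{Corel}\to\mathcal H$ with $VJ=\Phi$ and $V\langle s\rangle=\alpha s$, namely
$$V(c;s)=\Phi\widehat c\circ(1\otimes\alpha s). \tag{6}$$
Every monoidal functor out of $F\mathrm{Corel}$ arises in this way. If $\Phi$ is a hypergraph functor, so is $V$.

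*Proof.* Equation (5) forces (6). Let $c=(i,o)\colon X\to Y$ have apex $N$, and let $d=(i',o')$ have apex $L$. We use four identities of undecorated cospans, in which $\sigma$ is the symmetry:
$$
\begin{aligned}
\text{(i)}&\quad \widehat c\circ(1_X+(1,m))=\widehat{(mi,mo)},\\
\text{(ii)}&\quad \widehat c\circ(1_X+{!})=c,\\
\text{(iii)}&\quad \widehat d\circ(\widehat c+1_L)=\widehat{d\circ c}\circ(1_X+[j,k]),\\
\text{(iv)}&\quad (\widehat c+\widehat d\,)\circ(1+\sigma+1)=\widehat{c+d}.
\end{aligned}
$$
Identity (i) holds because $m$ is the pushout of $1_X+m$ along $[i,1]$. Both sides of (iii) have apex $N+_YL$ and legs $[ji,j,k]$ and $ko'$. Identities (ii) and (iv) just compose a left leg with an arrow of $\mathcal C$.

By naturality of $\alpha$, (i) says that (6) respects the rule (2). As $\alpha u=1_I$, (ii) says that $VJ=\Phi$. By (iii),
$$
\begin{aligned}
V(d;t)\,V(c;s)&=\Phi\big(\widehat d\circ(\widehat c+1_L)\big)\circ(1\otimes\alpha s\otimes\alpha t)\\
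&=\Phi\widehat{d\circ c}\circ\big(1\otimes\alpha([j,k]_*(s\boxtimes t))\big)\\
&=V\big((d;t)\circ(c;s)\big).
\end{aligned}
$$
By (iv),
$$V(c;s)\otimes V(d;t)=\Phi\widehat{c+d}\circ(1\otimes1\otimes\alpha s\otimes\alpha t)=V\big((c;s)+(d;t)\big).$$
Identities, coherence maps and Frobenius maps all lie in the image of $J$. So $V$ inherits the remaining axioms from $\Phi$. Conversely, by (4), any monoidal $V$ comes from the pair $(VJ,V\langle-\rangle)$. ∎

*Proof of (b).* Since $A$ preserves finite colimits, it induces a hypergraph functor on cospans. Apply Theorem 2 with $\Phi=J'A$ and $\alpha s=\langle\theta s\rangle$. As $A\widehat c=\widehat{Ac}$, equations (6) and (5) give $V(c;s)=(Ac;\theta s)$. ∎

## 5. All hypergraph categories: proof of (c)–(e)

The following lemma is due to Lack [L] and to Rosebrugh, Sabadini and Walters [RSW].

**Lemma 3.** Let $O$ be a collection of objects of a hypergraph category $\mathcal H$. There is a monoidal functor $\Phi\colon\mathrm{Cospan}(\mathrm{Fin}_O)\to\mathcal H$ with $\Phi[x_1,\dots,x_n]=x_1\otimes\dots\otimes x_n$ that sends the Frobenius maps of $[x]$ to those of $x$.

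*Proof.* For $f\colon X\to Y$, let $\mu_f\colon\Phi X\to\Phi Y$ multiply the factors in each fibre, using $\eta$ for an empty fibre. Define $\delta_f\colon\Phi Y\to\Phi X$ dually. The commutative monoid and comonoid laws give $\mu_{gf}=\mu_g\mu_f$ and $\delta_{gf}=\delta_f\delta_g$. Both assignments take $+$ to $\otimes$, and on a bijection they give mutually inverse permutations of factors.

Put $\Phi(i,o)=\delta_o\mu_i$. It remains to show that
$$\mu_g\delta_f=\delta_k\mu_j\qquad\text{for every pushout square } jf=kg.$$
This equation is preserved by pasting squares in either direction and by reordering lists.

Call a function *elementary* if it is a bijection, adds one point, or merges two points. Every function is a composite of elementary ones, and pushouts of elementary functions are elementary. So we may assume that $f$ and $g$ are elementary. Up to reordering and untouched factors, there are three cases.

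- One of them is injective, or they merge disjoint pairs. Then $f=f_1+1$ and $g=1+g_2$, and both sides equal $\delta_{f_1}\otimes\mu_{g_2}$.
- They merge pairs with one common point. The equation is $(1\otimes\mu)(\delta\otimes1)=\delta\mu$.
- They merge the same pair. The equation is $\mu\delta=1$. ∎

The decomposition into elementary functions also shows that the symmetries and the Frobenius maps of singletons generate $\mathrm{Cospan}(\mathrm{Fin}_O)$ as a monoidal category.

*Proof of (c).* Take $O=\mathrm{Ob}\,\mathcal H$ and $F=\mathcal H(I,\Phi-)$, with $s\boxtimes t=s\otimes t$. Theorem 2 with $\alpha=1$ gives $V\colon F\mathrm{Corel}\to\mathcal H$.

Every morphism $\varnothing\to Z$ reduces to a state $\langle s\rangle$, and $V\langle s\rangle=s$. So $V$ is bijective on morphisms out of $\varnothing$. The Frobenius law makes every object $X$ self-dual through $\delta\eta$ and $\epsilon\mu$, giving
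$$\hom(X,Y)\cong\hom(\varnothing,X+Y).$$
Monoidal functors preserve dualities and commute with the resulting bijections. Hence $V$ is fully faithful.

There is therefore a unique monoidal functor $S$ with $Sx=[x]$ and $VS=1$. It preserves Frobenius structures, by Lemma 3 and faithfulness of $V$. Lifting identity morphisms through $V$ gives a monoidal isomorphism $SV\cong1$.

It remains to make the inverse a hypergraph functor. The functor $V$ preserves the Frobenius structure on singletons, and hence on all nonempty lists by the tensor axiom. On the empty list it gives the trivial structure on $I$. Later papers require $I$ to carry this structure, in which case we are done.

The thesis does not require this. However, the unit laws, counit laws and $\mu\delta=1$ force $\mu_I=\epsilon_I=\eta_I^{-1}$ and $\delta_I=\eta_I$. So the given structure on $I$ is the transport of the trivial one along $\eta_I$. Conjugate $V$ by $\eta_I$ at the empty list and by identities elsewhere. The result is a hypergraph functor monoidally isomorphic to $V$, and thus inverse to $S$. ∎

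*Proof of (d).* Let $V,V'$ be the unconjugated functors above, and let $A$ relabel $x$ as $Tx$. The coherence maps of $T$ give a monoidal family of isomorphisms
$$\tau_X\colon\Phi'AX\to T\Phi X,\qquad\tau_{[x]}=1.$$
Since $T$ is a hypergraph functor, $\tau$ is natural for symmetries and for the Frobenius maps of singletons. It is therefore natural for all cospans. Hence
$$\theta s=\tau_X^{-1}\circ Ts\circ\tau_\varnothing$$
defines a monoidal natural transformation $F\Rightarrow F'A$. Let $\widetilde T$ be the functor given by (b).

The family $\tau\colon V'\widetilde T\Rightarrow TV$ is natural for cospans, and for states by the definition of $\theta$. By (5), it is a monoidal natural isomorphism. Its components on singletons are identities, so
$$V'\widetilde TS=TVS=T=V'S'T$$
as monoidal functors. Both $\widetilde TS$ and $S'T$ send $x$ to $[Tx]$, and $V'$ is faithful. So they are equal. ∎

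*Proof of (e).* Concatenation is strict, so (a) and (b) define a functor from the first category to the second. In the other direction, send $\mathcal H$ to $(O,\mathcal H(I,\Phi-))$, where $O$ is now the set of generating objects. Send $T$ to its action on generators and states.

The arguments for (c) and (d) apply, with $\Phi$ strict and bijective on objects and with $\tau=1$. The structure on $I$ is trivial, because $\eta_I$ is invertible and $\eta_I=\eta_{I\otimes I}=\eta_I^2$. Thus $V$ is a strict hypergraph isomorphism, natural in $\mathcal H$.

If instead we start from $(O,F)$ and put $\mathcal H=F\mathrm{Corel}$, then $\Phi=J$, since they agree on generators. By (4) and Step 4, $\langle-\rangle\colon F\Rightarrow\mathcal H(\varnothing,J-)$ is a monoidal isomorphism. It is natural in $(O,F)$, since the functors in (b) send $\langle s\rangle$ to $\langle\theta s\rangle$. ∎

This completes the proof of Theorem 1.

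## Appendix. The two application theorems

Each of the two application chapters of the thesis has its own main theorem. Both follow directly from the fact that *the annihilator of the kernel of a linear map is the image of its transpose*. Notation below is local.

### A. The black box functor

This is [F16, Theorem 6.1], with the functor as defined in §6.7 there. The thesis and [BF] use decorated corelations, and [BCR] uses presentations of props. We check composition directly, as Baez and Pollard [BP] do for reaction networks.

Let $\mathbb F$ be a field of characteristic zero. Let $\mathbb F^+\subseteq\mathbb F\setminus\{0\}$ be closed under sums, products and quotients. A *circuit* is a cospan of finite sets $X\xrightarrow{i}N\xleftarrow{o}Y$ with a finite graph on $N$ whose edges have impedances $Z_e\in\mathbb F^+$. Circuits are taken up to isomorphism and composed by gluing. Put
$$P(\phi)=\tfrac12\sum_e(\phi_{t(e)}-\phi_{s(e)})^2/Z_e,$$
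and let $L$ be the symmetric matrix with $dP_\phi=L\phi$. For a function $f$, write $f^*$ for precomposition and $f_*$ for its transpose.

Let $V_X=\mathbb F^X\oplus\mathbb F^X$, with its standard symplectic form. The *behaviour* of a circuit is the relation
$$B=\{(i^*\phi,a,o^*\phi,b):L\phi=o_*b-i_*a\}\subseteq\overline{V_X}\oplus V_Y.$$
As in the thesis, the Frobenius maps on $V_X$ are the ideal-wire relations, that is, the behaviours of the edgeless Frobenius cospans.

**Theorem A.** Behaviour is a hypergraph functor from circuits to Lagrangian relations. It is unchanged when $(N,P)$ is replaced by $(\partial N,Q)$. Here $\partial N=i(X)\cup o(Y)$, and the power functional $Q(\psi)$ is the value of $P$ at any extension of $\psi$ that is stationary at the other nodes.

*Proof. The relation is Lagrangian.* Put $c=[i,o]$ and $z=(-a,b)$. Then $B$ becomes $\{(c^*\phi,z):L\phi=c_*z\}\subseteq V_{X+Y}$. A vector $(\psi,w)$ is symplectically orthogonal to $B$ exactly when $(c_*w,-\psi)$ annihilates the kernel of $(\phi,z)\mapsto L\phi-c_*z$. This means $(c_*w,-\psi)=(L\chi,-c^*\chi)$ for some $\chi$, that is, $(\psi,w)\in B$.

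*Composition.* Glue $(i,o,L)$ to $(i',o',L')$, with pushout maps $j,k$. Potentials on the pushout are the pairs $(\phi,\phi')$ with $o^*\phi=i'^*\phi'$. Taking annihilators, $j_*v+k_*v'=0$ exactly when $(v,v')=(o_*b,-i'_*b)$ for some $b$. The equation of the glued circuit is
$$j_*(L\phi+i_*a)+k_*(L'\phi'-o'_*b')=0.$$
It therefore holds exactly when some $b$ satisfies both $L\phi=o_*b-i_*a$ and $L'\phi'=o'_*b'-i'_*b$. This is relational composition.

Disjoint unions give direct sums, and edgeless bijections give the corresponding permutations. Frobenius maps are preserved by definition.

*Interior nodes.* Write $P=\frac12\sum_{\{p,q\}}g_{pq}(\phi_p-\phi_q)^2$ with $g_{pq}\in\mathbb F^+\cup\{0\}$. For $n\notin\partial N$, put $D=\sum_{p\ne n}g_{pn}$. If $D=0$, then every $g_{pn}$ is zero and we may delete $n$. Otherwise, completing the square gives the classical star–mesh formula
$$P=P'+\tfrac D2\Big(\phi_n-\sum_{p\ne n}g_{pn}\phi_p/D\Big)^2.$$
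Here $P'$ is the form on $N\setminus\{n\}$ with coefficients $g_{pq}+g_{pn}g_{qn}/D\in\mathbb F^+\cup\{0\}$. The equation at $n$ says that the bracket vanishes. Then $P=P'$, and the other equations are those for $P'$. Repeating this eliminates all interior nodes and leaves $Q$. ∎

### B. Linear time-invariant systems

This is [F16, Theorem 5.15], also in [FRS]. Those proofs cite two theorems of Willems [W]. We instead prove the underlying duality, a case of Oberst's [O], directly.

Let $k$ be a field, and let $R=k[s,s^{-1}]$ act on $W=k^{\mathbb Z}$ by shifts. A subspace of $W^d$ is *complete* if it contains every sequence that agrees, on each finite interval, with one of its members. An *LTI behaviour* is a complete subspace invariant under all shifts. Corelations in the category $\mathrm{Mat}\,R$ of matrices are taken for the (epi, split mono) factorisation given by Smith normal form.

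**Theorem B.** The assignment $(A,B)\mapsto\{(x,y):Ax=By\}$ is an isomorphism of props from corelations in $\mathrm{Mat}\,R$ to LTI behaviours under relational composition.

*Proof.* The pairing $(p,w)\mapsto(pw)(0)$ identifies $W^d$ with the $k$-dual of the space $R^d$ of rows. Annihilators $U^\perp$ are complete, since each $p$ reads only finitely many times. Conversely, a sequence outside a complete subspace is separated from it by a functional on some finite interval. So every complete subspace is $U^\perp$ for a unique subspace $U\subseteq R^d$. It is shift-invariant exactly when $U$ is a submodule.

The behaviour of $(A,B)$ is $U^\perp$, where $U$ is the row module of $[A\ {-B}]$. The cospan is jointly epic exactly when these rows are independent. Since $R$ is a principal ideal domain, every submodule has a finite basis, unique up to an invertible matrix. So the assignment is bijective on morphisms.

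Now compose $(A,B)$ with $(C,D)$. Let $Z$ be the kernel of $(u,v)\mapsto uB-vC$, and let the rows of $[J\ K]$ be a basis of $Z$. Then $(J,K)$ is the pushout of $B$ and $C$. The composite is $(JA,KD)$ with a split mono cancelled, which does not affect its behaviour.

We have $JAx=KDz$ exactly when $(Ax,-Dz)$ annihilates $Z$. This holds exactly when $(Ax,-Dz)=(By,-Cy)$ for some $y$, which is relational composition. Identities, symmetries and direct sums are preserved directly from the formula. ∎
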